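# Derived Synthetic Rings and the Universal Property of the Motivic Filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a monad on even $\mathrm{MU}$-based synthetic spectra whose algebras serve as derived commutative rings over the synthetic sphere. The even filtration of every $\mathbb E_\infty$-ring gives such an algebra. We prove that the motivic filtration on the topological Hochschild homology of a chromatically quasisyntomic ring $A$ is the initial such algebra under $A$ with an action of the synthetic circle. Equivalently, it corepresents maps out of the classifying stack of the synthetic Hilbert additive group. This confirms an expectation of Hedenlund and Moulinos. The theorem is integral and also holds for relative $\mathrm{THH}$. Along the way we prove an analogue of Toën's theorem on affine stacks over even ring spectra.

## Introduction

### Background and Aim

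For an $\mathbb E_\infty$-ring $A$, the ring $\mathrm{THH}(A)$ is the initial $\mathbb E_\infty$-ring with circle action that receives a map from $A$ [MSV97]. Over the integers this has a filtered refinement. By Moulinos–Robalo–Toën [MRT22] and Raksit [Rak20], HKR-filtered Hochschild homology has the same property among filtered *derived* commutative rings with an action of the filtered circle.

Over the sphere, the HKR filtration is replaced by the motivic filtration of Bhatt–Morrow–Scholze [BMS19]. Hahn–Raksit–Wilson [HRW22] extended it to ring spectra such as $\mathrm{MU}$, $\mathrm{ku}$, $\mathrm{ko}$ and $\mathrm{tmf}$. It is constructed by descent. To give it a universal property, one needs both a circle and a notion of ring.

Hedenlund and Moulinos [HM24] supply the circle. They study the bialgebra $\mathbb T_{\mathrm{syn}}=\mathrm{fil}_{\mathrm{ev}}\mathbb S[S^1]$ and its dual $\mathbb T^\vee$, and define
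$$\mathbb H_{\mathrm{syn}}=\operatorname{Spec}\big(\mathbb S^{\mathrm{syn}}\otimes_{\mathbb T^\vee}\mathbb S^{\mathrm{syn}}\big),\qquad S^1_{\mathrm{syn}}=B\mathbb H_{\mathrm{syn}} .$$
They observe that mapping out of $S^1_{\mathrm{syn}}$ in geometry based on $\mathbb E_\infty$-rings gives the wrong filtration. Their paper ends with the expectation that algebras over some monad on synthetic spectra will give the right one [HM24, §9.2]. We construct this monad and prove the expectation.

Derived commutative rings are built from polynomial rings, which are both free and discrete. Over the sphere, "discrete" becomes "even", and free $\mathbb E_\infty$-rings are far from even. We therefore define the monad by a universal property, as the collection of all operations on Postnikov filtrations of even rings that are compatible with sifted colimits. A theorem of Wilson then provides even rings that are close enough to free to compute with.

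### Main Results

#### The monad

For a map $C\to B$ of $\mathbb E_\infty$-rings with $B$ even, put
$$U(C\to B)=\tau_{\ge 2*}B\times_B C ,$$
where $B$ and $C$ carry constant filtrations. The extreme cases are the double-speed Postnikov filtration of $B$ and the constant filtration of $C$. We write $A^{\mathrm{syn}}$ for the even filtration of $A$, adjusted so that its underlying ring is $A$ (see §1.2).

**Theorem A.** *Among the monads on $\mathrm{SynSp}$ that preserve sifted colimits and act on the functor $U$, there is a terminal one, $T$. Its $\infty$-category of algebras $\mathrm{DAlg}$ has the following properties.*

1. *There is a conservative functor $\mathrm{DAlg}\to\mathrm{CAlg}(\mathrm{SynSp})$ preserving all limits and colimits.*
2. *The objects with constant filtration are the $\mathbb E_\infty$-rings. For any object $R$, the graded object $\mathrm{gr}^*R[-2*]$ is naturally a graded derived commutative ring.*
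3. *The functor $A\mapsto A^{\mathrm{syn}}$ lifts to $\mathrm{DAlg}$. It identifies even $\mathbb E_\infty$-rings with the objects whose filtration is the double-speed Postnikov filtration of an even spectrum.*
4. *The bialgebra $\mathbb T^\vee$, and hence the group $\mathbb H_{\mathrm{syn}}$, lifts to this setting.*

We call $T$-algebras *derived synthetic rings*.

#### The universal property

Following [HRW22], a map $k\to A$ of connective $\mathbb E_\infty$-rings is *chromatically quasi-lci* if $\mathrm{MU}_*k$ and $\mathrm{MU}_*A$ are even and $L_{\mathrm{MU}_*A/\mathrm{MU}_*k}$ has Tor-amplitude in $[0,1]$. The motivic filtration on $\mathrm{THH}(A/k)$ is then its even filtration. For $k=\mathbb S$, this covers every chromatically quasisyntomic ring.

**Theorem B.** *Let $k\to A$ be chromatically quasi-lci.*

1. *The filtered ring $\mathrm{fil}_{\mathrm{mot}}\mathrm{THH}(A/k)$ is naturally the initial derived synthetic $k^{\mathrm{syn}}$-algebra with an action of the synthetic circle and a nonequivariant map from $A^{\mathrm{syn}}$.*
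2. *As functors on derived synthetic $k^{\mathrm{syn}}$-algebras,*
$$\underline{\mathrm{Map}}\big(S^1_{\mathrm{syn}},\operatorname{Spec}A^{\mathrm{syn}}\big)\simeq\operatorname{Spec}\big(\mathrm{fil}_{\mathrm{mot}}\mathrm{THH}(A/k)\big).$$
3. *The fixed points of the action are $\mathrm{fil}_{\mathrm{mot}}\mathrm{TC}^-(A/k)$.*

The same construction gives the Bhatt–Lurie motivic filtration, and the HKR filtration, for every animated commutative ring (Corollary 6.4).

#### Affine stacks

The proof of Theorem B uses a theory of affine stacks. Call $R$ *coconnective* if $\mathrm{gr}^wR$ is $2w$-truncated for all $w$. Let $\operatorname{Spec}^{\mathrm{ev}}R$ be the functor $B\mapsto\mathrm{Map}(R,B^{\mathrm{syn}})$ on even rings.

**Theorem C.** *A derived synthetic ring $R$ is coconnective if and only if $\mathrm{gr}\,R$ is the cohomology of $\operatorname{Spec}^{\mathrm{ev}}R$. The functor $\operatorname{Spec}^{\mathrm{ev}}$ is fully faithful on complete coconnective derived synthetic rings.*

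#### Earlier work

The closest work uses normed motivic spectra. Antieau and Riggenbach [AR24, §1] announce work of Bachmann and Burklund, which we have not seen. It is described there, in a discussion of commutative rings, as giving the $p$-complete motivic filtration a universal property among normed motivic algebras with $\mathbb G_m$-action. Bachmann–Burklund–Dundas–Østvær [BBDØ26] compute the normed $\mathbb G_m$-tensor of mod $2$ motivic cohomology, and related tensors are studied in [Cra26]. Theorem B is integral, treats ring spectra over a general base, and uses no motivic homotopy theory.

Even $\mathbb E_\infty$-cells and Wilson spaces are used here as in [HRW22, §3]. Extending a functor from coconnective objects is modelled on the construction of $\mathrm{LSym}$ in [BM19, Rak20]. Theorem C is modelled on [Toë06] and [MM24]. Geometry over even rings is also developed in [Gre25].

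### Some questions and further directions

We do not compare $T$ with the normed algebra monad, and it would be interesting to know whether they agree on $p$-complete cellular objects. We also leave open whether the cyclotomic Frobenius of [AR24] can be constructed from Theorem B.

### Terminology and Notation

- "Ring" means $\mathbb E_\infty$-ring, and $\mathrm{Sym}$ is the free $\mathbb E_\infty$-algebra functor.
- $\mathrm{SynSp}$ is the $\infty$-category of modules over $\mathbb S^{\mathrm{syn}}=\mathrm{fil}_{\mathrm{ev}}\mathbb S$ in filtered spectra. We put $S^{n,w}=\mathbb S^{\mathrm{syn}}[n](w)$ and $\pi_{n,w}M=\pi_nM^w$.
- $M^u$ is the underlying spectrum of $M$. The functors $\mathrm{gr}$ and $(-)^u$ are symmetric monoidal, preserve colimits, and are jointly conservative. The functor $\mathrm{gr}$ also preserves limits.
- $\mathbf 1=\mathrm{gr}\,\mathbb S^{\mathrm{syn}}$. It lies in weights $\ge0$ and is $\mathbb Z$ in weight $0$.
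- An *even stack* is an accessible functor from even rings to spaces. No topology is imposed. Accessibility ensures that the limits over even rings below exist.

## 1. The Even Filtration and Even Cells

In §1.1 we record two truncation estimates. In §1.2 we fix our version of the even filtration, and in §1.3 we draw a consequence of Wilson's theorem.

### 1.1. Chow degree

**Definition 1.1.** A synthetic spectrum $M$, or a graded spectrum $\mathrm{gr}\,M$, has *Chow degree $\le c$* if $\mathrm{gr}^wM$ is $(2w+c)$-truncated for all $w$. We call $M$

- *coconnective* if it has Chow degree $\le0$;
- *pure* if it is coconnective and each $M^w$ is $2w$-connective;
- *effective* if $\mathrm{gr}^wM=0$ for $w<0$.

A module over an algebra $R$ is *coflat* if tensoring with it over $R$ preserves coconnective modules.

The pure objects are exactly those whose filtration is $\tau_{\ge2*}$ of an even spectrum. We freely use that totalizations commute with filtered colimits of graded spectra of uniformly bounded Chow degree.

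**Lemma 1.2.** *If $M$ has Chow degree $\le c$, then $M^u/M^w$ is $(2w+c-2)$-truncated. Hence $\mathrm{Map}(S^{n,w},M)\to\Omega^{\infty+n}M^u$ is an equivalence for $n\ge 2w+c-1$, and an inclusion of components for $n=2w+c-2$.*

*Proof.* The quotient is built from the $\mathrm{gr}^jM$ with $j<w$. ∎

**Lemma 1.3.** *Consider a class of graded spectra, all of Chow degree $\le c$. Suppose each member is the totalization of a cosimplicial object whose terms lie in the class and whose zeroth term vanishes. Then all members vanish.*

*Proof.* Such a totalization has Chow degree $\le c-1$. Iterate. ∎

### 1.2. The even filtration

For a ring $A$, let $\operatorname{Spec}^{\mathrm{ev}}A$ be the even stack $\mathrm{Map}(A,-)$. For an even stack $Y$, put
$$\Gamma(Y)=\lim_{B,\;y\in Y(B)}\mathrm{gr}\,\tau_{\ge2*}B .$$
This is coconnective, and $\Gamma$ takes colimits to limits.

Suppose $Y(0)$ is contractible and we are given $Y\to\operatorname{Spec}^{\mathrm{ev}}C$. Then
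$$\lim_{B,\;y\in Y(B)}U(C\to B)\quad\text{has underlying ring }C\text{ and associated graded }\Gamma(Y).\tag{1}$$
Indeed, the index category has a terminal object, so the term in weight $w$ is the fiber of $C\to\lim\tau_{<2w}B$. The target of this map is $(2w-1)$-truncated.

Let $\mathcal E$ be the $\infty$-category of ring maps $C\to B$ with $B$ even.

**Definition 1.4.** The functor $A\mapsto A^{\mathrm{syn}}$ is the right Kan extension of $U$ along the source functor $\mathcal E\to\mathrm{CAlg}$. Explicitly, $A^{\mathrm{syn}}=\lim_{A\to B}U(A\to B)$.

By (1), $A^{\mathrm{syn}}$ has underlying ring $A$, and its completion is $\mathrm{fil}_{\mathrm{ev}}A$. The two agree whenever $\mathrm{fil}_{\mathrm{ev}}A$ has underlying ring $A$. This holds for even rings and for connective rings with even $\mathrm{MU}$-homology. In particular the notation $\mathbb S^{\mathrm{syn}}$ is consistent, and $U$ takes values in $\mathrm{CAlg}(\mathrm{SynSp})$.

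For a spectrum $X$ with even $\mathrm{MU}$-homology, put
$$\nu X=X\times_{\mathrm{Tot}(X\otimes\mathrm{MU}^{\otimes\bullet+1})}\mathrm{Tot}\,\tau_{\ge2*}(X\otimes\mathrm{MU}^{\otimes\bullet+1}),$$
as in [GIKR22, Pst23]. If $X$ is a ring, then $\nu X=X^{\mathrm{syn}}$ by [HRW22, Corollary 2.2.17]. If $X$ is an even module over an even ring, then $\nu X=\tau_{\ge2*}X$ by faithfully flat descent.

**Lemma 1.5.** *If the spectrum $X$ is built from even cells, then $\nu X$ is built from cells $S^{2w,w}$, and so is coflat. Moreover $\nu X\otimes\nu X'\simeq\nu(X\otimes X')$ for every $X'$ with even $\mathrm{MU}$-homology.*

*Proof.* The associated graded of $\nu X$ is the cobar complex of $\mathrm{MU}_*X$. So $\nu$ preserves filtered colimits and cofiber sequences of spectra with even $\mathrm{MU}$-homology, and it turns $\Sigma^{2w}$ into $S^{2w,w}\otimes-$. Induct on cells. ∎

### 1.3. Even cells and Wilson spaces

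A ring map is *even-cellular* if it is a transfinite composite of cobase changes of augmentations $\mathrm{Sym}(S^{2w-1})\to\mathbb S$. An example is $\mathbb S\to\mathrm{Sym}(S^{2w})$. By killing odd homotopy classes, every ring admits an even-cellular map to an even ring.

Even-cellular maps have the left lifting property against maps of even rings that are surjective on $\pi_*$, because such a map has even fiber. In particular, an even-cellular map $A\to P$ is pointwise surjective on $\pi_0\operatorname{Spec}^{\mathrm{ev}}$. Therefore
$$\mathrm{gr}\,A^{\mathrm{syn}}\simeq\mathrm{Tot}\;\mathrm{gr}\,(P^{\otimes_A\bullet+1})^{\mathrm{syn}}.\tag{2}$$

We will also use $\mathbb N$-graded rings. We call this grading *arity*, and write $X\langle n\rangle$ for $X$ placed in arity $n$. Everything above has a graded version.

Call a commutative algebra *quasi-polynomial* if, ignoring gradings, it is a retract of a polynomial algebra. It is then projective as a module.

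**Proposition 1.6.** *Let $P$ be an even ring that is even-cellular over $\mathbb S$ and is a direct sum of bounded below spectra. Then these summands are built from even cells, and $k_*P$ is quasi-polynomial over $k_*$ for every even ring $k$.*

*Proof.* We first show that $\pi_*Q$ is quasi-polynomial over $\mathrm{MU}_*$ for every even $\mathrm{MU}$-algebra $Q$ that is even-cellular over $\mathrm{MU}$.

Call $w\in\mathbb Z$ *good* if there is an even-cellular map $\mathrm{MU}\otimes\mathrm{Sym}(S^{2w})\to Q_w$ with $Q_w$ even and $\pi_*Q_w$ quasi-polynomial. Suppose $\pi_*Q$ is generated by classes of degrees $2w$ with $w$ good. Each generator extends to a map $Q_w\to Q$, so a tensor product of the $Q_w$ over $\mathrm{MU}$ surjects onto $Q$ in homotopy. The lifting property gives a section, so $\pi_*Q$ is quasi-polynomial. It remains to show that every $w$ is good.

For $w>0$, take $Q_w=\mathrm{MU}[\Omega^\infty\Sigma^{2w}\mathrm{MU}]$. By Wilson's theorem, its homotopy is polynomial over $\mathrm{MU}_*$ on even generators ([Wil73]; see [HRW22, §3]). The functor $\mathbb S[\Omega^\infty-]$ on connective spectra is left adjoint to $\mathrm{gl}_1$, and it takes $S^d$ to $\mathrm{Sym}(S^d)$ for $d\ge1$. So the even cell structure of $\Sigma^{2w}\mathrm{MU}$ gives the required even-cellular map.

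For general $w$, start with the graded ring $\mathrm{MU}\otimes\mathrm{Sym}(S^2\langle1\rangle)$ and kill its odd homotopy by cells of positive arity. The homotopy of the result is generated in positive degrees, so it is quasi-polynomial by the above. Now shift arity $n$ by $2(w-1)n$. This is a symmetric monoidal autoequivalence of graded $\mathrm{MU}$-modules, because periodic complex bordism is a $\mathbb Z$-graded ring. It preserves even-cellular maps and the ungraded homotopy ring. Thus $w$ is good.

Apply this to $Q=\mathrm{MU}\otimes P$. Then $\mathrm{MU}_*P$ is even and projective, so $H_*(P;\mathbb Z)$ is even and free. This gives the cell structures. A complex orientation of $k$ then gives $k_*P\cong k_*\otimes_{\mathrm{MU}_*}\mathrm{MU}_*P$. ∎

## 2. Künneth and Eilenberg–Moore Formulas

We show that the even filtration preserves certain colimits. In §2.1 we prove a Künneth formula for a class of graded even stacks, and in §2.2 we deduce an Eilenberg–Moore formula. The grading by arity is used to ensure convergence.

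### 2.1. Tame stacks

For a functor $Y$ on graded even rings, $\Gamma(Y)$ is bigraded by arity $n$ and weight $w$. Let $B[t]$ be the graded ring with $B$ in each arity. The functor $B\mapsto B[t]$ is right adjoint to summing over arities. Put $Y^\oplus(B)=Y(B[t])$. Then $(\operatorname{Spec}^{\mathrm{ev}}A)^\oplus=\operatorname{Spec}^{\mathrm{ev}}(\bigoplus_nA_n)$, and there is a natural map $\bigoplus_n\Gamma(Y)_n\to\Gamma(Y^\oplus)$.

Fix $c\ge0$ and let $\mathcal C=\{(n,w):n\ge0,\ w\ge-cn\}$. The *total degree* $n+(w+cn)$ is positive on $\mathcal C\setminus\{0\}$, and only finitely many elements have a given total degree. Let $\mathcal V$ be the $\infty$-category of bigraded $\mathbf 1$-modules concentrated in $\mathcal C$. Its tensor product is taken over $\mathbf 1$.

**Lemma 2.1.** *If $N\in\mathcal V$ is coconnective, then $N\otimes-$ commutes with totalizations of semicosimplicial coconnective objects of $\mathcal V$.*

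*Proof.* Compute $N\otimes N'$ by the normalized bar construction over $\mathbb Z$. In each bidegree this gives a natural finite filtration. Its layers are finite sums of terms $V\otimes_{\mathbb Z}N'^{\,w}_n$, with $V$ bounded above and independent of $N'$. As $\mathbb Z$ has finite global dimension, $V\otimes_{\mathbb Z}-$ raises upper bounds by a fixed amount. It therefore commutes with totalizations of uniformly bounded above objects. ∎

**Definition 2.2.** A graded ring is *admissible* if it is obtained from $\mathbb S$ by attaching cells $S^{2w}\langle n\rangle$ with $(n,w)\in\mathcal C\setminus\{0\}$. The *tame* stacks form the smallest class that contains $\operatorname{Spec}^{\mathrm{ev}}P$ for $P$ admissible and even, and is closed under semisimplicial colimits.

If $A$ is admissible, then $A_n$ is $(-2cn)$-connective and $\pi_0A_0=\mathbb Z$. So killing odd homotopy classes preserves admissibility.

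**Lemma 2.3.** *If $A$ is admissible, then $\operatorname{Spec}^{\mathrm{ev}}A$ is tame.*

*Proof.* Build a semicosimplicial $A$-algebra $P^\bullet$ inductively, obtaining $P^m$ from the $m$th latching object by killing odd homotopy. That latching object is obtained from $A$ by cobase changes of the earlier latching maps, so it is admissible. For each graded even $B$, the semisimplicial space $\mathrm{Map}(P^\bullet,B)$ is a hypercovering of $\mathrm{Map}(A,B)$. Its colimit is therefore $\mathrm{Map}(A,B)$ [SAG, §A.5]. ∎

**Proposition 2.4.** *Let $Y$ and $Y'$ be tame.*

1. *$\Gamma(Y)$ lies in $\mathcal V$ and equals $\mathbb Z$ in bidegree $0$.*
2. *$Y\times Y'$ is tame, and $\Gamma(Y)\otimes\Gamma(Y')\simeq\Gamma(Y\times Y')$.*
3. *Each $\Gamma(Y)_n$ is a coflat $\mathbf 1$-module.*
4. *$\bigoplus_n\Gamma(Y)_n\simeq\Gamma(Y^\oplus)$.*

*Proof.* For admissible even rings, these follow from Proposition 1.6 and Lemma 1.5. We check that they pass to semisimplicial colimits. This is clear for (1) and (4). For (2), apply Lemma 2.1 in one variable at a time. For (3), write a coconnective $\mathbf 1$-module as the filtered colimit of its parts of weight $\ge a$. Each part lies in $\mathcal V$ after a twist, so Lemma 2.1 applies again. ∎

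### 2.2. Base change

Quotients and classifying stacks are formed pointwise.

**Proposition 2.5.** *Let a tame group $G$ act on a tame stack $Y$. Then*
$$\Gamma(Y/G)\otimes_{\Gamma(BG)}\mathbf 1\simeq\Gamma(Y).$$

*Proof.* Put $R^\bullet=\Gamma(G^\bullet)$ and $R=\mathrm{Tot}\,R^\bullet=\Gamma(BG)$. Let $J$ be the augmentation ideal of $\Gamma(G)$, which lies in total degrees $\ge1$.

Consider the $R^\bullet$-modules $N^\bullet$ in $\mathcal V$ for which the vertex $0$ induces equivalences $N^0\otimes R^m\simeq N^m$. By Proposition 2.4, $\Gamma(Y\times G^\bullet)$ is one of these. The $m$th normalized term of such a module is $N^0\otimes J^{\otimes m}$, so its Tot tower is eventually constant in each bidegree. Put
$$\Phi(N^\bullet)=\mathrm{cofib}\big(\mathrm{Tot}(N^\bullet)\otimes_R\mathbf 1\to N^0\big).$$
This functor is exact, and it vanishes on $R^\bullet\otimes V$ for every $V\in\mathcal V$.

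Suppose $N^0$ lies in total degrees $\ge d$. Then so do $V=\mathrm{Tot}\,N^\bullet$ and $\Phi(N^\bullet)$, and $V\to N^0$ is an equivalence in total degree $d$. The cofiber of $R^\bullet\otimes V\to N^\bullet$ thus has the same value of $\Phi$, and its zeroth term lies in total degrees $\ge d+1$. By induction, $\Phi(N^\bullet)=0$. ∎

**Proposition 2.6.**

1. *Let $A$ be admissible, and let $A'$ be obtained from it by attaching a cell $S^{2w}\langle n\rangle$ with $(n,w)\in\mathcal C\setminus\{0\}$. After forgetting arities,*
$$A^{\mathrm{syn}}\otimes_{\mathrm{Sym}(S^{2w-1})^{\mathrm{syn}}}\mathbb S^{\mathrm{syn}}\simeq A'^{\,\mathrm{syn}}.$$
2. *The functor $A\mapsto A^{\mathrm{syn}}$ preserves sequential colimits of rings.*

*Proof.* Both claims are clear on underlying rings, so we pass to associated gradeds.

(1) Let $G=\operatorname{Spec}^{\mathrm{ev}}\mathrm{Sym}(S^{2w}\langle n\rangle)$. Since the test rings are even, $\operatorname{Spec}^{\mathrm{ev}}\mathrm{Sym}(S^{2w-1}\langle n\rangle)=BG$. Hence $\operatorname{Spec}^{\mathrm{ev}}A=(\operatorname{Spec}^{\mathrm{ev}}A')/G$. Apply Lemma 2.3, Proposition 2.5 and Proposition 2.4(4).

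(2) For a sequence $A_*$ with colimit $A$, let $D(A_*)$ be the cofiber of $\operatorname{colim}\mathrm{gr}\,A_i^{\mathrm{syn}}\to\mathrm{gr}\,A^{\mathrm{syn}}$. It has Chow degree $\le1$, and it vanishes if all $A_i$ are even.

Choose even rings $P_i$ and even-cellular maps $A_0\to P_0$ and $A_i\otimes_{A_{i-1}}P_{i-1}\to P_i$. Then the maps $A_i\to P_i$ and $A\to\operatorname{colim}P_i$ are even-cellular. By (2) of §1.3, $D(A_*)=\mathrm{Tot}\,D(P_*^{\otimes_{A_*}\bullet+1})$. Conclude by Lemma 1.3. ∎

## 3. Derived Synthetic Rings

In §3.1 we construct synthetic extended powers. In §3.2 we show that they assemble into the monad $T$ and establish its formal properties.

### 3.1. Synthetic extended powers

Let $\mathcal K\subset\mathrm{SynSp}$ be the full subcategory of finite sums of spheres $S^{n,w}$ with $n\le2w$. It is closed under desuspension. A *suspension square* is the pushout square $0\leftarrow K[-1]\to0$ with pushout $K\in\mathcal K$.

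**Lemma 3.1.** *The restricted Yoneda functor identifies $\mathrm{SynSp}$ with the presheaves on $\mathcal K$ that take finite sums to products and suspension squares to pullbacks. Consequently:*

1. *A functor from $\mathcal K$ to a presentable $\infty$-category that preserves finite coproducts and suspension squares extends to a colimit-preserving functor on $\mathrm{SynSp}$.*
2. *A functor on $\mathrm{SynSp}$ that preserves sifted colimits is left Kan extended from $\mathcal K$.*

*Proof.* Let $\mathcal D$ be this $\infty$-category of presheaves. It is pointed, and $\Omega$ has the inverse $F\mapsto F(-[-1])$, so $\mathcal D$ is stable. The representables are compact generators and are closed under desuspension. The colimit-preserving functor $\mathcal D\to\mathrm{SynSp}$ is fully faithful on them and sends them to compact generators. It is therefore an equivalence.

Claim (1) is the universal property of $\mathcal D$. For (2), note that $M$ is the colimit of $\mathcal K_{/M}$, and this category is sifted because it has finite coproducts. ∎

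**Construction 3.2.** For $K\in\mathcal K$ and a graded even ring $B$, let $Y_K(B)=\mathrm{Map}(K,\tau_{\ge2*}B_1)$. A point of this space determines a map $\mathrm{Sym}(K^u\langle1\rangle)\to B$. Define a graded $\mathbb E_\infty$-algebra in $\mathrm{SynSp}$ by
$$E(K)=\lim_{B,\;y\in Y_K(B)}U\big(\mathrm{Sym}(K^u\langle1\rangle)\to B\big).$$
Its underlying ring is $\mathrm{Sym}(K^u\langle1\rangle)$, and $\mathrm{gr}\,E(K)=\Gamma(Y_K)$. The functor $(B,y)\mapsto B_0$ is a left adjoint, hence coinitial, so $E(K)_0=\mathbb S^{\mathrm{syn}}$.

**Proposition 3.3.** *Each $Y_K$ is tame for large $c$, and one may take $c=0$ if $K$ is effective. The functor $E$ extends to a colimit-preserving functor from $\mathrm{SynSp}$ to graded $\mathbb E_\infty$-algebras in $\mathrm{SynSp}$.*

*Proof.* We have $Y_{S^{2w,w}}=\operatorname{Spec}^{\mathrm{ev}}\mathrm{Sym}(S^{2w}\langle1\rangle)$, which is tame if $c\ge-w$. Also $Y_{K\oplus K'}=Y_K\times Y_{K'}$. The mapping spectrum from $K$ to a pure object is connective, so $Y_{K[-1]}=BY_K$. This proves tameness.

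By Proposition 2.4(2), $\mathrm{gr}\,E$ preserves finite coproducts. By Proposition 2.5 with $Y=G=Y_K$, it preserves suspension squares. The functor $E^u$ has both properties as well. Hence so does $E$, and Lemma 3.1(1) applies. ∎

We put $T_n(M)=E(M)_n$ and $T(M)=\bigoplus_nT_n(M)$. The endofunctor $T$ preserves sifted colimits. By Proposition 2.4(3), $T_n(K)$ is coflat for $K\in\mathcal K$.

### 3.2. The monad

**Theorem 3.4.** *There is a transformation $T\circ U\to U$ that is terminal among transformations $H\circ U\to U$, where $H$ ranges over the endofunctors of $\mathrm{SynSp}$ preserving sifted colimits. Thus $T$ is the terminal such monad acting on $U$.*

*Proof.* Let $T'$ be the right Kan extension of $U$ along itself, so that $T'(M)=\lim_{M\to U(e)}U(e)$ with $e\in\mathcal E$. A map $K\to U(C\to B)$ consists of a map $K\to B^{\mathrm{syn}}$ and a compatible map $K^u\to C$. So the objects with $C=\mathrm{Sym}(K^u)$ form a coreflective, hence coinitial, subcategory of the index category. This gives
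$$T'(K)=\lim_{B,\;y\in Y_K^\oplus(B)}U\big(\mathrm{Sym}(K^u)\to B\big).$$
Restriction along $B\mapsto B[t]$ gives a natural map of $\mathbb E_\infty$-algebras $T(K)\to T'(K)$. It is an equivalence by formula (1) and Proposition 2.4(4).

Lemma 3.1(2) extends this equivalence to a transformation $T\to T'$, and gives
$$\mathrm{Map}(H,T)\simeq\mathrm{Map}(H|_{\mathcal K},T'|_{\mathcal K})\simeq\mathrm{Map}(H,T')\simeq\mathrm{Map}(H\circ U,U).$$
So $T$ is an endomorphism object of $U$ for the action of the monoidal $\infty$-category of such endofunctors. The last assertion is the general property of endomorphism objects [HA, §4.7.1]. ∎

**Definition 3.5.** The $\infty$-category of *derived synthetic rings* is $\mathrm{DAlg}=\mathrm{Alg}_T(\mathrm{SynSp})$.

It is presentable. The functor $U$ lifts to $\mathrm{DAlg}$, and hence so does $A\mapsto A^{\mathrm{syn}}$. The monad $\mathrm{Sym}$ also acts on $U$. This gives a map of monads $\mathrm{Sym}\to T$, and so a forgetful functor to $\mathrm{CAlg}(\mathrm{SynSp})$.

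**Proposition 3.6.**

1. *The functor $\mathrm{DAlg}\to\mathrm{CAlg}(\mathrm{SynSp})$ is conservative and preserves limits and colimits.*
2. *We have $T(M)^u=\mathrm{Sym}(M^u)$. The functor $(-)^u:\mathrm{DAlg}\to\mathrm{CAlg}$ has a fully faithful right adjoint, whose image consists of the objects with constant filtration.*
3. *We have $T(S^{n,w})=\mathrm{Sym}(S^n)^{\mathrm{syn}}$ for $n\in\{2w-1,2w\}$.*
4. *The functor $T$ preserves effective objects.*

*Proof.* (1) Conservativity and the preservation of limits and sifted colimits can be checked in $\mathrm{SynSp}$. For $K\in\mathcal K$, the equivalence $T(K)\to\lim_{K\to U(e)}U(e)$ is the map of $T$-algebras extending the tautological map on $K$. So the $\mathbb E_\infty$-algebra underlying the free $T$-algebra on $K$ is naturally $\bigoplus_nE(K)_n$. By Lemma 3.1(2), the same holds on all of $\mathrm{SynSp}$. Thus the forgetful functor preserves finite coproducts of free algebras, and bar resolutions give the general case.

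(2) The formula holds on $\mathcal K$, and therefore everywhere. It follows that $\mathrm{Map}(R,U(C\to0))\simeq\mathrm{Map}(R^u,C)$ for free $R$, and then for all $R$ by (1). The counit is an equivalence. The unit is an equivalence exactly when $R$ is constant.

(3) By Lemma 1.2, $\mathrm{Map}(S^{n,w},U(C\to B))=\Omega^{\infty+n}C$. So the two sides are the same limit.

(4) For effective $K\in\mathcal K$, use Propositions 3.3 and 2.4(1) with $c=0$. These objects generate all effective objects under colimits, and effective $\mathbb E_\infty$-algebras are closed under colimits. ∎

From now on, maps between derived synthetic rings are taken in $\mathrm{DAlg}$.

## 4. Even Rings and Affine Stacks

In §4.1 we construct pure derived synthetic rings that substitute for polynomial rings, and use them to identify all pure objects. In §4.2 we prove Theorem C.

### 4.1. Pure derived synthetic rings

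For $K\in\mathcal K$, *attaching a $K$-cell* means taking a cobase change of $T(K[-1])\to T(0)=\mathbb S^{\mathrm{syn}}$. We call the cell *even* if $K=S^{2w,w}$.

**Proposition 4.1.** *For each $w\in\mathbb Z$ there is an even ring $P_w$ satisfying the hypotheses of Proposition 1.6, such that $P_w^{\mathrm{syn}}$ is obtained from $T(S^{2w,w})$ by attaching even cells. It is connective if $w\ge0$.*

*Proof.* Take $c=\max(0,-w)$. Start with $\mathrm{Sym}(S^{2w}\langle1\rangle)$ and kill odd homotopy classes one at a time. All homotopy groups involved are countable, so a sequence of such steps produces an admissible even ring. Let $P_w$ be its sum over arities. The claim follows from Proposition 2.6 and Proposition 3.6(1) and (3). ∎

For an even ring $k$, a *standard* $k$-algebra is a tensor product of $k$ with a family of the $P_w$. By Lemma 1.5 and Proposition 1.6, a standard algebra $A$ is even, and $\pi_*A$ is quasi-polynomial over $\pi_*k$. Moreover, $A^{\mathrm{syn}}$ is obtained from $k^{\mathrm{syn}}$ by attaching even cells.

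**Lemma 4.2.** *Every pure $R\in\mathrm{DAlg}$ is the colimit of a simplicial object $Q_\bullet$ whose terms are nonempty tensor products of the $P_w^{\mathrm{syn}}$, such that $\pi_*Q^u_\bullet\to\pi_*R^u$ is a resolution. If $R$ is a $k^{\mathrm{syn}}$-algebra with $k$ even, the same holds over $k^{\mathrm{syn}}$ with terms $A_m^{\mathrm{syn}}$ for standard $k$-algebras $A_m$.*

*Proof.* A pure object has $\pi_{2v-1,v}=0$ for all $v$. So each class in its $\pi_{2w,w}$ extends to a map from $P_w^{\mathrm{syn}}$.

Use the usual construction of a free hypercovering [HA, Proposition 7.2.1.4]. Thus $Q_m$ is the coproduct of the $m$th latching object with copies of the $P_w^{\mathrm{syn}}$, one for each homotopy class of maps from these to the matching object $M_m$ over $R$. Each $Q_m$ is then a tensor product of the stated form, and is pure.

We claim that $M_m$ is pure and that $Q_m\to M_m$ is surjective on homotopy. The object $M_m$ is an iterated pullback along the maps $Q_j\to M_j$ with $j<m$. By induction, these are surjections of pure objects. So $M_m$ is pure, and its homotopy is the matching object of $\pi_*Q^u_\bullet$. The first paragraph now gives surjectivity.

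Hence $\pi_*Q_\bullet^u\to\pi_*R^u$ is a trivial Kan fibration, and $|Q_\bullet|\simeq R$ in each weight. The relative case is identical. ∎

**Theorem 4.3.** *Let $R'\in\mathrm{DAlg}$ have Chow degree $\le1$. The map $\mathrm{Map}(R,R')\to\mathrm{Map}(R^u,R'^u)$ is an equivalence in each of the following cases:*

1. *$R$ is pure.*
2. *$R=A^{\mathrm{syn}}$ with $\mathrm{MU}_*A$ even, and $R'$ is an algebra over $B^{\mathrm{syn}}$ for some even $B$.*

*In particular, $B\mapsto B^{\mathrm{syn}}$ is an equivalence from even rings to pure derived synthetic rings.*

*Proof.* The class of $R$ for which the map is an equivalence is closed under colimits. It is also closed under attaching even cells. Indeed, attaching such a cell takes a fiber over $\mathrm{Map}(S^{2w-1,w},R')$, and this space is a union of components of $\Omega^{\infty+2w-1}R'^u$ by Lemma 1.2. Proposition 4.1 and Lemma 4.2 now give (1).

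For (2), the ring $A\otimes P_0$ is a retract of the even spectrum $A\otimes\mathrm{MU}\otimes P_0$, so it is even. Also $(A\otimes P_0)^{\mathrm{syn}}=A^{\mathrm{syn}}\otimes P_0^{\mathrm{syn}}$. By (1), the product of the comparison maps for $A^{\mathrm{syn}}$ and $P_0^{\mathrm{syn}}$ is an equivalence. The second factor is an equivalence of nonempty spaces, since $P_0$ maps to $B$. So the first factor is an equivalence too.

Finally, (1) gives full faithfulness. If $R$ is pure, it also lifts the identity of $R^u$ to a map $R\to(R^u)^{\mathrm{syn}}$, which is an equivalence. ∎

**Remark 4.4.** Let $C$ be even, and let $R'\in\mathrm{CAlg}(\mathrm{SynSp})$ be coconnective. Then $\mathbb E_\infty$-maps $C^{\mathrm{syn}}\to R'$ are the same as maps $C\to R'^u$. Indeed, by Lemmas 4.2 and 1.5, $C^{\mathrm{syn}}$ lies in the subcategory generated by the $S^{2w,w}$ under colimits and extensions. This subcategory is closed under $\mathrm{Sym}$. For $M$ in it, Lemma 1.2 gives $\mathrm{Map}(M,R')=\mathrm{Map}(M^u,R'^u)$. Now use the bar resolution.

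### 4.2. Affine stacks

**Lemma 4.5.** *Suppose $R'$ is obtained from $R$ by attaching $K$-cells, for various $K\in\mathcal K$. Then $R'/R$ and $R'$ are coflat $R$-modules. In particular, $R'$ is coconnective if $R$ is.*

*Proof.* Write $E=E(K[-1])$, so that $E_0=\mathbb S^{\mathrm{syn}}$. Working one arity at a time, we find an exhaustive filtration of the graded $E$-module $\mathbb S^{\mathrm{syn}}$ with layers $E\otimes V_j$, where $V_j$ lies in arity $j$. Tensoring with $\mathbb S^{\mathrm{syn}}$ over $E$ identifies $V_j$ with $E(K)_j=T_j(K)$.

So attaching one $K$-cell to $R$ gives a module filtered by the $R\otimes T_j(K)$, with bottom layer $R$. The $T_j(K)$ are coflat. Coflatness is preserved by extensions and filtered colimits, so transfinite induction finishes the proof. ∎

For $R\in\mathrm{DAlg}$, put
$$\overline R=\lim_{R\to B^{\mathrm{syn}}}U(R^u\to B).$$
There is a natural map $R\to\overline R$. By (1), it is an equivalence on underlying rings, and $\mathrm{gr}\,\overline R=\Gamma(\operatorname{Spec}^{\mathrm{ev}}R)$.

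**Theorem 4.6.** *The map $R\to\overline R$ is an equivalence if and only if $R$ is coconnective.*

*Proof.* The condition is necessary because $\overline R$ is coconnective. For coconnective $R$, let $D(R)$ be the cofiber of $\mathrm{gr}\,R\to\Gamma(\operatorname{Spec}^{\mathrm{ev}}R)$. It has Chow degree $\le1$. It vanishes for pure $R$, by Theorem 4.3.

Form $R\to R'$ by repeatedly killing all classes in $\pi_{n,w}$ with $n<2w$. This attaches cells from $\mathcal K$. So $R'$ is coconnective by Lemma 4.5, and hence pure. All terms of the Čech nerve $R'^{\otimes_R\bullet+1}$ are coconnective, by the same lemma.

The fiber of $R\to\mathrm{Tot}_m$ is $((R'/R)[-1])^{\otimes_R(m+1)}$, which has Chow degree $\le-m-1$. So $\mathrm{gr}\,R$ satisfies descent along $R\to R'$.

For $n<2w$ the space $\mathrm{Map}(S^{n,w},B^{\mathrm{syn}})$ is connected. So $\operatorname{Spec}^{\mathrm{ev}}R'\to\operatorname{Spec}^{\mathrm{ev}}R$ is pointwise surjective on $\pi_0$, and $\Gamma$ satisfies descent as well. Thus $D(R)=\mathrm{Tot}\,D(R'^{\otimes_R\bullet+1})$, and Lemma 1.3 applies. ∎

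*Proof of Theorem C.* The first assertion is Theorem 4.6. If $R'$ is complete and coconnective, it follows that $R'=\lim_{R'\to B^{\mathrm{syn}}}B^{\mathrm{syn}}$. Hence $\mathrm{Map}(R,R')=\mathrm{Map}(\operatorname{Spec}^{\mathrm{ev}}R',\operatorname{Spec}^{\mathrm{ev}}R)$. ∎

**Corollary 4.7.** *The functor $R\mapsto\mathrm{gr}^*R[-2*]$ lifts to graded derived commutative rings.*

*Proof.* The forgetful functor from graded derived commutative rings preserves limits and sifted colimits [Rak20, §4]. For coconnective $R$, the lift is $\lim_{R\to B^{\mathrm{syn}}}\pi_{2*}B$. This applies to the algebras $T(K)$ with $K\in\mathcal K$.

Any $R$ is the sifted colimit of the $T(K)$ mapping to it. Indeed, this holds on the associated presheaves on $\mathcal K$ by the Yoneda lemma, and hence in $\mathrm{SynSp}$ by Lemma 3.1. So left Kan extension from the $T(K)$ gives the lift in general. ∎

## 5. The Synthetic Circle

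In §5.1 we lift the synthetic circle to derived synthetic rings. In §5.2 we describe the free algebras with circle action and identify them with mapping stacks.

### 5.1. Cochains on the circle

We use two facts from [HM24, §2.2]; see also [AR24, §2]. First, the functor $\Lambda\mapsto\mathbb S[B\Lambda]^{\mathrm{syn}}$ on lattices is symmetric monoidal. Second, its value $\mathbb T_{\mathrm{syn}}$ at $\mathbb Z$ is $S^{0,0}\oplus S^{1,1}$ as a module.

Let $\mathbb T^\vee(\Lambda)$ denote the dual $\mathbb E_\infty$-algebra. This contravariant functor takes sums to tensor products. It encodes the bialgebra $\mathbb T^\vee=\mathbb T^\vee(\mathbb Z)$.

**Proposition 5.1.** *The functor $\Lambda\mapsto\mathbb T^\vee(\Lambda)$ lifts to $\mathrm{DAlg}$.*

*Proof.* Write $X=K(\Lambda,2)$. The square exhibiting $B\Lambda$ as $\Omega X$ gives, on applying $\mathbb S[-]^{\mathrm{syn}}$, a square of symmetric monoidal functors of $\Lambda$. At the vertex $X$ this uses Lemma 1.5. It is therefore a square of cocommutative coalgebras.

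Map this square into $B^{\mathrm{syn}}$, for $B$ even. The algebra $\hom(\mathbb S[X]^{\mathrm{syn}},B^{\mathrm{syn}})$ is pure with underlying ring $B^X$. By Remark 4.4 it is naturally $(B^X)^{\mathrm{syn}}$. We obtain a map of $\mathbb E_\infty$-algebras, natural in $B$ and $\Lambda$,
$$\theta:\;B^{\mathrm{syn}}\otimes_{(B^X)^{\mathrm{syn}}}B^{\mathrm{syn}}\longrightarrow B^{\mathrm{syn}}\otimes\mathbb T^\vee(\Lambda).$$

We claim that $\theta$ is an equivalence. A complex orientation exhibits $B^{\mathrm{syn}}$ as the Koszul quotient of $(B^X)^{\mathrm{syn}}$ by classes in $\pi_{-2,-1}$, one for each basis element of $\Lambda$. So we may assume $\Lambda=\mathbb Z$, and then both sides are $B^{\mathrm{syn}}\otimes(S^{0,0}\oplus S^{-1,-1})$. On the cofiber of the unit, $\theta$ is multiplication by an element of $\pi_{0,0}B^{\mathrm{syn}}=\pi_0B$. This element is invertible, since $\theta^u$ is the Eilenberg–Moore equivalence $B\otimes_{B^{\mathbb{CP}^\infty}}B\simeq B^{S^1}$.

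The source of $\theta$ is naturally a derived synthetic ring. Take the limit over all even $B$. Since $\mathbb T^\vee(\Lambda)$ is dualizable, the limit is $\mathbb T^\vee(\Lambda)$. ∎

*Proof of Theorem A.* Combine Theorem 3.4, Proposition 3.6, Theorem 4.3, Corollary 4.7 and Proposition 5.1. ∎

### 5.2. Actions and mapping stacks

Fix $R_0\in\mathrm{DAlg}$. An $R_0$-algebra *with circle action* is an object of
$$\lim_{[m]\in\Delta}\mathrm{DAlg}_{R_0\otimes(\mathbb T^\vee)^{\otimes m}/},$$
that is, an $R_0$-algebra with a coaction of $\mathbb T^\vee$. Its *fixed points* are $\mathrm{Tot}(R\otimes(\mathbb T^\vee)^{\otimes\bullet})$.

The functor that forgets the action has right adjoint $-\otimes\mathbb T^\vee$. It also preserves limits, because $\mathbb T^\vee$ is dualizable. So it has a left adjoint, which we denote by $\mathrm{THH}^{\mathrm{syn}}(-/R_0)$. After forgetting the action,
$$\mathrm{Map}_{R_0}\big(\mathrm{THH}^{\mathrm{syn}}(R/R_0),R'\big)\simeq\mathrm{Map}_{R_0}(R,R'\otimes\mathbb T^\vee).\tag{3}$$

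By (3), this construction commutes with colimits and with base change. Omitting the base when it is $\mathbb S^{\mathrm{syn}}$, we also get
$$\mathrm{THH}^{\mathrm{syn}}(T(M))=T(M\otimes\mathbb T_{\mathrm{syn}}),\qquad \mathrm{THH}^{\mathrm{syn}}(R/R_0)=\mathrm{THH}^{\mathrm{syn}}(R)\otimes_{\mathrm{THH}^{\mathrm{syn}}(R_0)}R_0.\tag{4}$$
Testing against constant objects shows that the underlying ring is $\mathrm{THH}(R^u/R_0^u)$ with its usual action.

Write $\operatorname{Spec}R=\mathrm{Map}_{R_0}(R,-)$. The group $\mathbb H_{\mathrm{syn}}$ is the loop group of $\operatorname{Spec}(R_0\otimes\mathbb T^\vee)$, and $S^1_{\mathrm{syn}}$ is the colimit of its bar construction. Sheafifying for a subcanonical topology would not affect the next statement.

**Proposition 5.2.** *For every $R_0$-algebra $R$, there is a natural equivalence*
$$\underline{\mathrm{Map}}(S^1_{\mathrm{syn}},\operatorname{Spec}R)\simeq\operatorname{Spec}\mathrm{THH}^{\mathrm{syn}}(R/R_0).$$

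*Proof.* The $R'$-points of the left side are the maps from $R$ to $\mathrm{Tot}\big(R'\otimes(\mathbb S^{\mathrm{syn}})^{\otimes_{\mathbb T^\vee}\bullet+1}\big)$. By (3), we must identify this totalization with $R'\otimes\mathbb T^\vee$.

Let $I$ be the fiber of $\mathbb T^\vee\to\mathbb S^{\mathrm{syn}}$, and take tensor powers of $I$ over $\mathbb T^\vee$. The fiber of $R'\otimes\mathbb T^\vee\to\mathrm{Tot}_m$ is $R'\otimes I^{\otimes(m+1)}$. So it suffices to show that the $\mathbb T^\vee$-module map $I^{\otimes3}\to\mathbb T^\vee$ is null.

The normalized bar resolution filters $I$ with layers $\mathbb T^\vee\otimes S^{-1,-j}$ for $j\ge1$. So $I^{\otimes3}$ is filtered by finite sums of modules $\mathbb T^\vee\otimes S^{-3,-j}$ with $j\ge3$. The mapping spectrum from such a module to $\mathbb T^\vee$ is $\Sigma^3\mathbb S^{S^1}$, which is $2$-connective. Passing to the limit, the mapping spectrum from $I^{\otimes3}$ to $\mathbb T^\vee$ is $1$-connective. ∎

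## 6. The Motivic Filtration on Topological Hochschild Homology

For a ring map $k\to A$, we abbreviate
$$X(A/k)=\mathrm{THH}^{\mathrm{syn}}(A^{\mathrm{syn}}/k^{\mathrm{syn}}).$$
In §6.1 we reduce the comparison with the even filtration to coconnectivity, and prove an HKR theorem for $X(A/k)$. In §6.2 we deduce Theorem B.

### 6.1. An HKR theorem

**Proposition 6.1.** *If $\mathrm{MU}_*k$ and $\mathrm{MU}_*A$ are even, there is a natural map $X(A/k)\to\mathrm{THH}(A/k)^{\mathrm{syn}}$. It is an equivalence if and only if $X(A/k)$ is coconnective.*

*Proof.* For even $B$, the algebra $B^{\mathrm{syn}}\otimes\mathbb T^\vee$ has Chow degree $\le1$ and underlying ring $B^{S^1}$. By (3) and Theorem 4.3(2), passing to underlying rings gives
$$\operatorname{Spec}^{\mathrm{ev}}X(A/k)\simeq\operatorname{Spec}^{\mathrm{ev}}\mathrm{THH}(A/k).$$
So $\overline{X(A/k)}=\mathrm{THH}(A/k)^{\mathrm{syn}}$. Apply Theorem 4.6. ∎

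**Proposition 6.2.** *Let $k\to A$ be any map of even rings, and let $L=L_{\pi_*A/\pi_*k}$. Then $\mathrm{gr}^wX(A/k)$ has an exhaustive increasing filtration, indexed by $i\ge0$, with layers*
$$(\textstyle\bigwedge^iL)_{2w-2i}\,[2w-i].$$
*Here the subscript denotes the internal degree.*

*Proof.* Suppose first that $A$ is standard, so that $L=\Omega$ is a projective module. We construct the filtration naturally for all $k$-algebra maps between standard algebras.

The algebra $A^{\mathrm{syn}}$ is obtained from $k^{\mathrm{syn}}$ by attaching even cells. By (4), $X(A/k)$ is obtained from $k^{\mathrm{syn}}$ by attaching $K$-cells with $K=S^{2v,v}\oplus S^{2v+1,v+1}\in\mathcal K$. Hence $X(A/k)=\mathrm{THH}(A/k)^{\mathrm{syn}}$, by Lemma 4.5 and Proposition 6.1.

Write $A^{\otimes Z}$ for the tensor of the $k$-algebra $A$ with a space $Z$. The map $A^{\otimes S^1}\to A^{\otimes D^2}=A$ is even-cellular, because the pushout-product of a $2v$-cell with $S^1\to D^2$ is a $(2v+2)$-cell. Its Čech nerve is $A^{\otimes Z_\bullet}$, where $Z_m\simeq\bigvee_mS^2$ is the union of $m+1$ discs along their boundary. Formula (2) gives
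$$\mathrm{gr}\,X(A/k)=\mathrm{Tot}\;\mathrm{gr}\,(A^{\otimes Z_\bullet})^{\mathrm{syn}}.$$

To compute the terms, let $F$ be the tensor of the $k^{\mathrm{syn}}$-algebra $A^{\mathrm{syn}}$ with $Z_m$. Each $F^v$ is $2v$-connective, and $F^u=A^{\otimes Z_m}$. After shearing, $\mathrm{gr}\,F$ is the tensor of the commutative $\pi_*k$-algebra $\pi_*A$ with $Z_m$.

The homotopy of this last tensor is even. In degree $2i$ it is the divided power $\Gamma^i(\Omega\otimes H_2Z_m)$, through the natural divided power structure on the homotopy of a simplicial commutative ring. This is the usual calculation for polynomial algebras, and it passes to retracts.

It follows that $A^{\otimes Z_m}$ is even. The subgroups $\pi_{2w}F^{w-i}$, for $i\ge0$, filter $\pi_{2w}A^{\otimes Z_m}$ exhaustively, with layers $\Gamma^i(\Omega\otimes H_2Z_m)_{2w-2i}$.

The cosimplicial group $H_2Z_\bullet$ corresponds to $\mathbb Z[-1]$ under Dold–Kan. So these layers form the cobar complex of the divided power coalgebra on $\Omega$. By Koszul duality, the cohomology of its $i$th piece is naturally $\bigwedge^i\Omega$, concentrated in degree $i$. Totalizing gives the required filtration. Each layer has a single homotopy group, so this also identifies the layers as functors of $A$.

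For general $A$, Lemma 4.2 and Theorem 4.3 give a simplicial standard $k$-algebra $A_\bullet$ with $|A_\bullet^{\mathrm{syn}}|=A^{\mathrm{syn}}$. Then $X(A/k)=|X(A_\bullet/k)|$. Since $\pi_*A_\bullet$ is a quasi-polynomial resolution of $\pi_*A$, the layers realize to $\bigwedge^iL$. ∎

### 6.2. The universal property

**Theorem 6.3.** *The map $X(A/k)\to\mathrm{THH}(A/k)^{\mathrm{syn}}$ is an equivalence in each of the following cases:*

1. *$k$ and $A$ are even, not necessarily connective, and $L_{\pi_*A/\pi_*k}$ has Tor-amplitude in $[0,1]$.*
2. *$k\to A$ is chromatically quasi-lci.*

*Proof.* By Proposition 6.1, we must show that $X=X(A/k)$ is coconnective.

In case (1), $\bigwedge^iL$ has Tor-amplitude in $[0,i]$. So every layer in Proposition 6.2 is $2w$-truncated.

In case (2), Lemma 1.5 and base change give $X\otimes\mathrm{MU}^{\mathrm{syn}}=X(A\otimes\mathrm{MU}/k\otimes\mathrm{MU})$. This is coconnective by (1). Since $\mathrm{MU}^{\mathrm{syn}}$ is coflat, every term of $X\otimes(\mathrm{MU}^{\mathrm{syn}})^{\otimes\bullet+1}$ is coconnective.

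Both $k^{\mathrm{syn}}$ and $A^{\mathrm{syn}}$ are effective. Resolve them by free $T$-algebras, and apply (4) and Proposition 3.6(4). This shows that $X$ is effective. The cofiber of $\mathbf 1\to\mathrm{gr}\,\mathrm{MU}^{\mathrm{syn}}$ lies in positive weights, so
$$\mathrm{gr}\,X=\mathrm{Tot}\;\mathrm{gr}\big(X\otimes(\mathrm{MU}^{\mathrm{syn}})^{\otimes\bullet+1}\big).$$
The right side is coconnective. ∎

*Proof of Theorem B.* We first check that $\mathrm{THH}(A/k)^{\mathrm{syn}}$ is the motivic filtration, using the covers of [HRW22, §4].

Put $k'=k\otimes\mathrm{MU}$ and $A'=A\otimes\mathrm{MU}$. Choose a connective standard $k'$-algebra $P$ with a map to $A'$ that is surjective on homotopy. The shifted cotangent complex $L_{\pi_*A'/\pi_*P}[-1]$ is flat. So $\mathrm{HH}(\pi_*A'/\pi_*P)$ is even, and hence so is $C=\mathrm{THH}(A'/P)$.

The map $\mathrm{THH}(A/k)\to C$ is a composite of cobase changes of $\mathbb S\to\mathrm{MU}$ and $\mathrm{THH}(P/k')\to P$. Both maps have $1$-connective fiber, and both are evenly faithfully flat. For the second, a map from $\mathrm{THH}(P/k')$ to an even ring $D$ extends over $P$. The pushout is then $D\otimes_PP^{\otimes S^2}$. By the proof of Proposition 6.2, $\pi_*P^{\otimes S^2}$ is even and projective over $\pi_*P$, with the unit as a summand.

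Let $C^\bullet$ be the Čech nerve. It totalizes to $\mathrm{THH}(A/k)$, by the connectivity of the fibers. Descent for the even filtration [HRW22, Corollary 2.2.14] gives
$$\mathrm{fil}_{\mathrm{mot}}\mathrm{THH}(A/k)=\mathrm{Tot}\,\tau_{\ge2*}C^\bullet,\qquad \mathrm{fil}_{\mathrm{mot}}\mathrm{TC}^-(A/k)=\mathrm{Tot}\,\tau_{\ge2*}(C^\bullet)^{hS^1}.$$
The first of these has underlying ring $\mathrm{THH}(A/k)$, so it equals $\mathrm{THH}(A/k)^{\mathrm{syn}}$. Parts (1) and (2) now follow from Theorem 6.3 and Proposition 5.2.

For (3), note that $C^m=\mathrm{THH}(A^m/P^m)$, where $A^m=A\otimes\mathrm{MU}^{\otimes m+1}$ and $P^m=P^{\otimes_km+1}$. The ring $P^m$ is standard over $k\otimes\mathrm{MU}^{\otimes m+1}$, and $P^m\to A^m$ satisfies hypothesis (1) of Theorem 6.3. Hence $X(A/k)=\mathrm{Tot}\,X(A^\bullet/P^\bullet)$ compatibly with the actions, and each term is pure.

Let $R$ be a pure algebra with circle action. The Tot tower computing its fixed points has layers $S^{-2m,-m}\otimes R$, which are pure. The fixed points are therefore $\tau_{\ge2*}\big((R^u)^{hS^1}\big)$. Fixed points commute with limits, so (3) follows. ∎

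By Theorem 4.3 and left Kan extension from polynomial rings, the trivial filtration $L_0A$ on any animated commutative ring is a derived synthetic ring.

**Corollary 6.4.** *For every animated commutative ring $A$, the filtered ring $\mathrm{THH}^{\mathrm{syn}}(L_0A)$ is $\mathrm{THH}(A)$ with the global motivic filtration of [BL22, §6.4]. The filtered ring $\mathrm{THH}^{\mathrm{syn}}(L_0A/\mathbb Z^{\mathrm{syn}})$ is $\mathrm{HH}(A/\mathbb Z)$ with the HKR filtration.*

*Proof.* For polynomial rings, both filtrations are the even filtration [HRW22, §1.1], so Theorem B applies. All four functors are left Kan extended from polynomial rings. ∎

## References

[AR24] B. Antieau and N. Riggenbach, *Cyclotomic synthetic spectra*, arXiv:2411.19929.

[BBDØ26] T. Bachmann, R. Burklund, B. I. Dundas and P. A. Østvær, *Motivic Hochschild homology of mod-2 motivic cohomology over algebraically closed fields*, arXiv:2607.01862.

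[BL22] B. Bhatt and J. Lurie, *Absolute prismatic cohomology*, arXiv:2201.06120.

[BM19] L. Brantner and A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.

[BMS19] B. Bhatt, M. Morrow and P. Scholze, *Topological Hochschild homology and integral p-adic Hodge theory*, Publ. Math. IHÉS 129 (2019), 199–310.

[Cra26] P. Cranford, *$\mathbb C$-motivic Eilenberg–Mac Lane spectra as MGL-motivic Thom spectra and normed $\mathbb G_m$-Hochschild homology*, arXiv:2610.26771.

[GIKR22] B. Gheorghe, D. Isaksen, A. Krause and N. Ricka, *$\mathbb C$-motivic modular forms*, J. Eur. Math. Soc. 24 (2022), 3597–3628.

[Gre25] R. Gregoric, *Even periodization of spectral stacks*, arXiv:2504.16410.

[HA] J. Lurie, *Higher algebra*, 2017.

[HM24] A. Hedenlund and T. Moulinos, *The synthetic Hilbert additive group scheme*, arXiv:2411.17441.

[HRW22] J. Hahn, A. Raksit and D. Wilson, *A motivic filtration on the topological cyclic homology of commutative ring spectra*, arXiv:2206.11208.

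[MM24] A. Mathew and S. Mondal, *Affine stacks and derived rings*, preprint.

[MRT22] T. Moulinos, M. Robalo and B. Toën, *A universal Hochschild–Kostant–Rosenberg theorem*, Geom. Topol. 26 (2022), 777–874.

[MSV97] J. McClure, R. Schwänzl and R. Vogt, *$THH(R)\cong R\otimes S^1$ for $E_\infty$ ring spectra*, J. Pure Appl. Algebra 121 (1997), 137–159.

[Pst23] P. Pstrągowski, *Synthetic spectra and the cellular motivic category*, Invent. Math. 232 (2023), 553–681.

[Rak20] A. Raksit, *Hochschild homology and the derived de Rham complex revisited*, arXiv:2007.02576.

[SAG] J. Lurie, *Spectral algebraic geometry*, 2018.

[Toë06] B. Toën, *Champs affines*, Selecta Math. 12 (2006), 39–134.

[Wil73] W. S. Wilson, *The Ω-spectrum for Brown–Peterson cohomology, Part I*, Comment. Math. Helv. 48 (1973), 45–55.
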